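\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{redlem}{Reduction Lemma}
\newcommand{\elconn}{\kappa'}

\title{A Short Proof of the Reduction Lemma \\ for Element-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In an undirected graph with a set of terminals, the
  \emph{element-connectivity} of two terminals counts how many paths
  can join them with no edge or non-terminal used twice. The Reduction
  Lemma of Chekuri and Korula says that every edge between
  non-terminals can be either deleted or contracted without changing
  the element-connectivity of any pair of terminals. We give a short
  proof that uses one minimum cutset and no uncrossing. Its point is
  that edges inside a minimum cutset are never needed, because paths
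  can be diverted through a terminal on the far side of the cutset.
  The only result we assume is Menger's theorem.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite undirected graph, possibly with parallel
edges, and let $T \subseteq V$ be a set of \emph{terminals}. The edges
and the non-terminals are the \emph{elements} of $G$. For distinct
$u,v \in T$, the \emph{element-connectivity} $\elconn_G(u,v)$ is the
largest size of a family of $u$-$v$ paths no two of which share an
element. This measure lies between vertex-connectivity and
edge-connectivity, and was brought into network design by Jain,
M\u{a}ndoiu, Vazirani and Williamson \cite{JMVW}.

\smallskip
\noindent {\bf The Reduction Step:}
Hind and Oellermann \cite{HO} showed that an edge between two
non-terminals can always be deleted or contracted without lowering the
\emph{global} element-connectivity $\min_{u,v} \elconn_G(u,v)$.
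Chekuri and Korula proved that one of the two operations works for all
pairs at once.

\begin{redlem}[Chekuri \& Korula \cite{CK}]
  For every edge $pq$ of $G$ with $p,q \notin T$, at least one of the
  graphs $G' \in \{G-pq,\ G/pq\}$ satisfies $\elconn_{G'}(u,v) =
  \elconn_G(u,v)$ for all distinct $u,v \in T$.
\end{redlem}

Here $G/pq$ is obtained by merging $p$ and $q$ into one non-terminal.
This is the central theorem of \cite{CK}, where it is applied to
packing Steiner forests and to single-sink vertex-connectivity. More
recently it has been applied to splitting-off in hypergraphs
\cite{CCK}. These applications need only the statement of the lemma,
and we do not revisit them.

\smallskip
\noindent {\bf A Proof with One Cutset:}
The proof in \cite{CK} supposes that both operations fail, and takes a
cutset witnessing each failure. Together the two cutsets divide the
graph into nine regions. A contradiction comes from comparing the
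sizes of cutsets assembled from these regions, according to where four
terminals lie.

We argue directly. If contraction fails, then $p$ and $q$ lie in a
minimum cutset $C$ between two terminals $s$ and $t$. Menger's theorem
gives each vertex of $C$ its own path to $t$, and likewise to $s$.
Since a terminal may be visited by any number of paths, we can use
these to bypass every edge inside $C$. So $pq$ can be deleted. No
cutsets are crossed, and no submodular inequality is needed.

\smallskip
\noindent {\bf Related Work:}
Chekuri, Rukkanchanunt and Xu \cite{CRX} gave a second proof of the
Reduction Lemma, using setpairs. The recent account in \cite{CCK}
mentions these two proofs, and describes the second as the more
abstract. The earlier proofs of the global statement, by Hind and
Oellermann \cite{HO} and by Cheriyan and Salavatipour \cite{CS}, work
with disjoint paths, as ours does.

Our ingredients are familiar ones. Replacing one side of a minimum cut
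by disjoint paths to a single vertex is a standard device, used for
instance in Steiner tree packing \cite{Lau}. Treating the pairs on one
side of a minimum cut separately from the pairs it splits, and
handling the latter by a triangle inequality, goes back to Gomory and
Hu \cite{GH}. In their forest-packing algorithm, Chekuri and Korula
\cite{CK} themselves simulate edges inside a separator by trees on the
terminals behind it. Finally, Feldmann, Mukherjee and van Leeuwen
\cite{FMvL}, in adapting the two-cutset argument to
vertex-connectivity, use the fact that two vertices of a minimum
separator are joined through each of its sides. What we add is the
observation that such detours, taken across a single cutset, prove the
whole Reduction Lemma.

\section{The Reduction Lemma}

As in \cite{CK}, we call terminals \emph{black} and non-terminals
\emph{white}, and we subdivide each edge between black vertices by a
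new white vertex. This changes no element-connectivity in $G$, $G-pq$
or $G/pq$. Every edge now has a white end, so paths between black
vertices are element-disjoint exactly when they share no white vertex.
We call paths or walks \emph{disjoint} if they share no white vertex.
A walk contains a path with the same ends, so $\ell$ disjoint $u$-$v$
walks show that $\elconn(u,v) \ge \ell$.

For distinct black vertices $u$ and $v$, a \emph{$u$-$v$ cutset} is a
set of white vertices meeting every $u$-$v$ path. We use Menger's
theorem in the following form: \emph{$\elconn(u,v)$ is the minimum
size of a $u$-$v$ cutset.} (This is the integral max-flow min-cut
theorem \cite{FF}, with capacity $1$ on white vertices and no other
capacities.)

\begin{lemma}\label{lem:inside}
  Let $C$ be a minimum $s$-$t$ cutset for two black vertices $s,t$,
  and let $H$ be obtained from $G$ by deleting all edges with both
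  ends in $C$. Then $\elconn_H(x,y) = \elconn_G(x,y)$ for all distinct
  black vertices $x,y$.
\end{lemma}

\begin{proof}
  Let $A$ and $B$ be the components of $G-C$ containing $s$ and $t$
  respectively. By Menger's theorem there are $|C|$ disjoint $s$-$t$
  paths. Each contains exactly one vertex of $C$, so they lie in $H$,
  and $\elconn_H(s,t) \ge |C|$. For $c \in C$, let $P_c$ be the part
  from $c$ to $t$ of the path through $c$. Apart from $c$, it lies in
  $B$.

  Take $\ell = \elconn_G(x,y)$ disjoint $x$-$y$ paths in $G$. As
  $H \subseteq G$, it suffices to show $\elconn_H(x,y) \ge \ell$.

  \smallskip
  \noindent\emph{Case 1: One of $A,B$ contains neither $x$ nor $y$.}
  By symmetry, let it be $B$. On each $x$-$y$ path that meets $C$, let
  $c$ and $d$ be the first and last vertices in $C$ (possibly $c=d$).
  Replace the part from $c$ to $d$ by the detour that follows $P_c$ to
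  $t$ and returns along $P_d$. Leave the other paths alone.

  What remains of the old paths lies in $H$ and avoids $B$, since $B$
  can be entered only from $C$. The detours lie in $B$ except for
  their ends, and each $P_c$ is used only for the old path containing
  $c$. Hence we have $\ell$ disjoint $x$-$y$ walks in $H$.

  \smallskip
  \noindent\emph{Case 2: Each of $A,B$ contains one of $x,y$.}
  Say $x \in A$ and $y \in B$. All $\ell$ paths meet $C$, so
  $\ell \le |C| \le \elconn_H(t,s)$. Follow each path from $x$ to its
  first vertex $c$ in $C$, and continue along $P_c$. As in Case 1,
  these walks are disjoint and lie in $H$, so
  $\elconn_H(x,t) \ge \ell$. Symmetrically, $\elconn_H(s,y) \ge \ell$.
  An $x$-$y$ cutset of $H$ contains no black vertex, so it separates
  two consecutive vertices of the sequence $x,t,s,y$. Its size is
  therefore at least $\ell$, and Menger's theorem gives
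  $\elconn_H(x,y) \ge \ell$.
\end{proof}

\begin{proof}[Proof of the Reduction Lemma]
  Contracting $pq$ increases no element-connectivity: in a family of
  disjoint paths in $G/pq$, at most one uses the merged vertex, and in
  $G$ that path can use $p$, $q$ or the edge $pq$ instead. So either
  $G' = G/pq$ works, or some black vertices $s,t$ have a cutset $C'$
  in $G/pq$ with $|C'| < \elconn_G(s,t)$. In the latter case, the
  preimage $C$ of $C'$ is an $s$-$t$ cutset in $G$, and so
  \[
    |C'| \;<\; \elconn_G(s,t) \;\le\; |C| \;\le\; |C'|+1 .
  \]
  Thus $C$ is a minimum $s$-$t$ cutset, and since $|C| > |C'|$ it
  contains both $p$ and $q$. The graph $H$ of Lemma~\ref{lem:inside}
  then satisfies $H \subseteq G-pq \subseteq G$, so $G' = G-pq$ works.
\end{proof}

\section{Conclusions}

The Reduction Lemma comes down to two facts. An edge that cannot be
contracted lies inside a minimum cutset, and the edges inside a
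minimum cutset contribute to no element-connectivity. The second fact
applies to new edges too. Adding edges within $C$ leaves it a minimum
$s$-$t$ cutset and leaves $H$ the same. By Lemma~\ref{lem:inside},
therefore, the subgraph induced on $C$ can be replaced by any graph on
$C$ without affecting any pair of terminals.

\begin{thebibliography}{99}

\bibitem{CCK}
K.~Chandrasekaran, C.~Chekuri and S.~Kulkarni.
Hypergraph splitting-off via element-connectivity preserving reductions.
arXiv:2508.18637, 2025.

\bibitem{CK}
C.~Chekuri and N.~Korula.
A graph reduction step preserving element-connectivity and applications.
arXiv:0902.2795, 2009. Journal version in
\emph{SIAM J. Discrete Math.}, 28(2):577--597, 2014.

\bibitem{CRX}
C.~Chekuri, T.~Rukkanchanunt and C.~Xu.
On element-connectivity preserving graph simplification.
In \emph{Proc. ESA}, 2015.

\bibitem{CS}
J.~Cheriyan and M.~R. Salavatipour.
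Packing element-disjoint Steiner trees.
\emph{ACM Trans. Algorithms}, 3(4), 2007.

\bibitem{FMvL}
A.~E. Feldmann, A.~Mukherjee and E.~J. van Leeuwen.
The parameterized complexity of the survivable network design problem.
arXiv:2111.02295, 2021.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{GH}
R.~E. Gomory and T.~C. Hu.
Multi-terminal network flows.
\emph{J. SIAM}, 9(4):551--570, 1961.

\bibitem{HO}
H.~R. Hind and O.~Oellermann.
Menger-type results for three or more vertices.
\emph{Congr. Numer.}, 113:179--204, 1996.

\bibitem{JMVW}
K.~Jain, I.~M\u{a}ndoiu, V.~V. Vazirani and D.~P. Williamson.
A primal-dual schema based approximation algorithm for the element
connectivity problem.
\emph{J. Algorithms}, 45(1):1--15, 2002.

\bibitem{Lau}
L.~C. Lau.
An approximate max-Steiner-tree-packing min-Steiner-cut theorem.
\emph{Combinatorica}, 27(1):71--90, 2007.

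\end{thebibliography}

\end{document}
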